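\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title{A Short Proof of the Convergence Rates of Distributed Nesterov-like Gradient Methods on Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ nodes that minimize a sum of convex costs, with Lipschitz continuous and bounded gradients, while communicating over a random network. Jakoveti\'c, Xavier, and Moura showed that, after $k$ iterations, their methods mD--NG and mD--NC have expected optimality gaps $O(\log k/k)$ and $O(1/k^2)$ at every node. Their analysis estimates products of time-varying momentum matrices and of random weight matrices. We give a short, self-contained proof that needs none of these estimates. One substitution makes the iteration triangular, so that the disagreement among the nodes obeys scalar inequalities of the form $s_k\le\mub\,s_{k-1}+b$. The same substitution makes the optimality gap telescope. We recover both rates under the original assumptions, with smaller constants; in particular, a factor $N^3$ disappears from the leading term for mD--NG. For mD--NG, the argument also bounds every moment of the gap.
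\end{abstract}

\textbf{Keywords:} Distributed optimization, Nesterov gradient, random networks, consensus, convergence rate.

\section{Introduction}
\label{sec-intro}

Let each of $N$ nodes hold a private convex cost $f_i:\R^d\to\R$. The nodes seek a minimizer of $f=\sum_{i=1}^N f_i$ by evaluating their own gradients and averaging with their neighbors. The neighbors change at random, as they do under packet losses or gossip.

For this problem, Jakoveti\'c, Xavier, and Moura~\cite{JXMrandom} introduce two accelerated methods. The first, mD--NG, communicates once per iteration and has expected optimality gap $O(\log k/k)$. The second, mD--NC, runs an inner consensus loop and has expected gap $O(1/k^2)$. These are Theorems~3 and~10 of~\cite{JXMrandom}; we use the numbering of the arXiv version.

Most of the work in~\cite{JXMrandom} goes into bounding the disagreement, that is, the distance of the nodes' estimates from their average. The disagreement solves a second order recursion, which is unwound there. This calls for a closed form for products of time-varying $2\times2$ matrices, two-sided bounds on its coefficients, and a norm bound (Lemmas~5--7). It also calls for moments and cross moments of products of weight matrices (Lemmas~1 and~8) and for estimates of convolution sums (Lemma~4). The step from disagreement to optimality gap is then quoted from~\cite{JXMfast}.

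In this paper, we prove both theorems without unwinding the recursion. Let $x(k),y(k)$ be the iterates of mD--NG and $W(k)$ the weight matrix, and set $2v(k)=(k+2)y(k)-kx(k)$ \emph{at every node}. Then
\[
v(k)=W(k)v(k-1)+\text{a bounded term},\qquad (k+1)x(k)=(k-1)W(k)x(k-1)+2v(k).
\]
Multiplication by $W(k)$ shrinks the root mean square disagreement by a fixed factor. Hence the disagreement of $v(k)$ is bounded, and then so is that of $(k+1)x(k)$. This replaces the lemmas listed above; for mD--NC, a direct induction is enough. The same two identities, averaged over the nodes, give the bound on the optimality gap, which we prove in full. We use no result of~\cite{JXMrandom} or~\cite{JXMfast}.

Our bounds on the gap and on the disagreement imply those of~\cite{JXMrandom} for every $k$. One side statement there, the explicit count of communications of mD--NC, needs a rounding correction on very well connected networks. We prove the corrected count, which leaves the rates unchanged.

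\textbf{Brief comment on the literature}. The ingredients of the proof are known. The variable $v$ is the third sequence of the centralized Nesterov method~\cite{Nesterov,Tseng}. Its network average already appears in~\cite{JXMrandom,JXMfast}, but is used there only for the optimality gap. Our Lemma~\ref{lem-gap} is a condensed form of that argument, which comes from the inexact oracle analysis of~\cite{DGN}; we arrange it around an affine minorant, as in~\cite{Tseng}.

The closest later works are those of Qu and Li~\cite{QuLi} and Li and Lin~\cite{LiLin}. Their accelerated gradient tracking methods are written from the outset with three sequences at each node, and~\cite{LiLin} displays the triangular form of Lemma~\ref{lem-change}, with a gradient tracker in place of the local gradients. Their theorems concern those other algorithms, on deterministic networks and without bounded gradients. Mixing both the iterate and a momentum variable also occurs in~\cite{YuJinYang}. The mean square contraction in Lemma~\ref{lem-mix} goes back to~\cite{Boyd}; see~\cite{Koloskova,Larsson} for contraction arguments for non-accelerated methods on random networks. Our bound on the disagreement of $v$ is the usual one for the distributed subgradient method~\cite{NedicOzdaglar}.

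Our contribution is to observe that mD--NG has the triangular form, and that this form makes the matrix product analysis unnecessary. We know of no earlier proof of the two theorems other than the original one.

\textbf{Paper organization}. Section~\ref{sec-NG} describes the model and states the results for mD--NG. Section~\ref{sec-inter} gives two lemmas shared by both methods, and Section~\ref{sec-proof-NG} completes the proofs for mD--NG. Sections~\ref{sec-NC} and~\ref{sec-proof-NC} treat mD--NC. Section~\ref{sec-disc} gives extensions, and Section~\ref{sec-concl} concludes. The Appendix proves Lemma~\ref{lem-mix}.

\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\mathbf 1$ for the vector of ones, and $J=\frac1N\mathbf 1\mathbf 1^\top$. A vector $u\in\R^{Nd}$ has one block $u_i\in\R^d$ per node, and an $N\times N$ matrix $A$ acts on it blockwise: $Au$ stands for $(A\otimes I)u$. The average of $u$ is $\ol u=\frac1N\sum_i u_i$. Its disagreement $\wt u=(I-J)u$ has blocks $u_i-\ol u$.

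\section{Algorithm $\mathrm{m}$D--NG}
\label{sec-NG}
Subsections~\ref{sub-model} and~\ref{sub-alg} recall the model and the algorithm from~\cite{JXMrandom}, and Subsection~\ref{sub-rate} states the results.

\subsection{Problem model}
\label{sub-model}

\textbf{Random network model}. Communication round $k$ uses a random $N\times N$ weight matrix $W(k)$.

\begin{assumption}[Random network]
\label{as-net}
The $W(k)$ are independent and identically distributed. Almost surely, each is symmetric and stochastic and has a positive diagonal.
\end{assumption}

\begin{assumption}[Network connectedness]
\label{as-conn}
The pairs $\{i,j\}$, $i\ne j$, with $\E[W_{ij}(k)]>0$ are the edges of a connected graph $\mathcal G$ on the $N$ nodes.
\end{assumption}

Reference~\cite{JXMrandom} also bounds the nonzero weights away from zero, which we do not need. Set
\[
\mub:=\left\|\E[W(k)^2]-J\right\|^{1/2},\qquad D(u):=\left(\tfrac1N\,\E\|\wt u\|^2\right)^{1/2},
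\]
where $u$ is a square integrable random vector in $\R^{Nd}$. By Minkowski's inequality, $D$ is a seminorm. All that we use about the randomness is the following standard fact, proved in the Appendix.

\begin{lemma}
\label{lem-mix}
Under Assumptions~\ref{as-net} and~\ref{as-conn}, $\mub<1$, and $D(W(k)u)\le\mub\,D(u)$ whenever $u$ is independent of $W(k)$.
\end{lemma}

\textbf{Optimization model}. The goal is to minimize $f=\sum_{i=1}^Nf_i$ over $\R^d$.

\begin{assumption}[Solvability]
\label{as-solv}
The function $f$ attains its infimum $f^\star$ at a point $x^\star$.
\end{assumption}

\begin{assumption}[Lipschitz continuous gradient]
\label{as-lip}
Each $f_i$ is convex and differentiable, and $\nabla f_i$ is $L$-Lipschitz.
\end{assumption}

\begin{assumption}[Bounded gradients]
\label{as-bdd}
Each $\nabla f_i$ has norm at most $G$ on all of $\R^d$.
\end{assumption}

Assumption~\ref{as-lip} enters only through the textbook inequalities~\cite{Nesterov}
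\begin{equation}
\label{eq-smooth}
0\le f_i(w')-f_i(w)-\nabla f_i(w)^\top(w'-w)\le\tfrac L2\|w'-w\|^2,\qquad w,w'\in\R^d.
\end{equation}

\subsection{Algorithm mD--NG for random networks}
\label{sub-alg}

Node $i$ keeps an estimate $x_i(k)$ and an auxiliary variable $y_i(k)$. As in~\cite{JXMrandom}, both methods start with all $x_i(0)$ and $y_i(0)$ equal to one deterministic point. Throughout, $R$ is a number with $\|\ol x(0)-x^\star\|\le R$. Let $\nabla F(y)$ be the vector with blocks $\nabla f_i(y_i)$. For $k=1,2,\dots$, mD--NG computes
\begin{equation}
\label{eq-NG}
\begin{aligned}
x(k)&=W(k)y(k-1)-\alpha_{k-1}\nabla F(y(k-1)),\\
y(k)&=(1+\beta_{k-1})x(k)-\beta_{k-1}W(k)x(k-1),
\end{aligned}
\end{equation}
where $\alpha_k=c/(k+1)$ with $c>0$, and $\beta_k=k/(k+3)$. By Assumptions~\ref{as-net} and~\ref{as-bdd}, each iterate is a bounded random vector, so all expectations below are finite.

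\subsection{Convergence rate of mD--NG}
\label{sub-rate}

Theorem~\ref{thm-dis-NG} bounds the disagreement, and Theorem~\ref{thm-rate-NG} is the main result.

\begin{theorem}
\label{thm-dis-NG}
Under Assumptions~\ref{as-net}--\ref{as-bdd}, the iterates of mD--NG satisfy, for all $k\ge0$,
\[
D(x(k))\le\frac{2cG}{(1-\mub)^2(k+1)},\qquad D(y(k))\le\frac{4cG}{(1-\mub)^2(k+2)}.
\]
\end{theorem}

\begin{theorem}
\label{thm-rate-NG}
Let Assumptions~\ref{as-net}--\ref{as-bdd} hold and let $cL\le1$. Then mD--NG satisfies, at every node $i$ and for all $k\ge1$,
\begin{equation}
\label{eq-rate-NG}
\frac{\E[f(x_i(k))-f^\star]}{N}\le\frac{2R^2}{c\,k}+\frac{8c^2LG^2}{(1-\mub)^4}\,\frac{\log k}{k}+\frac{2\sqrt N\,cG^2}{(1-\mub)^2\,k}.
\end{equation}
\end{theorem}

The number $\mathcal K$ of communications per node equals $k$, so the rate is also $O(\log\mathcal K/\mathcal K)$. For comparison, Theorem~3 of~\cite{JXMrandom} assumes $cL\le1/2$ and gives the bound
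\[
\frac{2R^2}{c\,k}+\frac{50^2c^2N^3LG^2}{(1-\mub)^4\,k}\sum_{t=1}^{k-1}\frac{(t+2)^2}{(t+1)t^2}+\frac{50N^2cG^2}{(1-\mub)^2\,k}.
\]
The sum is at least $\sum_{t=1}^{k-1}1/t\ge\log k$, so~\eqref{eq-rate-NG} implies this bound term by term. Likewise, for $\wt z(k)=(\wt y(k)^\top,\wt x(k)^\top)^\top$, Theorem~\ref{thm-dis-NG} gives
\[
(\E\|\wt z(k)\|)^2\le\E\|\wt z(k)\|^2\le\frac{20c^2NG^2}{(1-\mub)^4k^2},
\]
which implies both inequalities in Theorem~2 of~\cite{JXMrandom}.

\section{Intermediate results}
\label{sec-inter}

The two lemmas of this section hold for each realization of the network. To cover both methods, we consider the iteration
\begin{align}
x(k)&=M(k)y(k-1)-\alpha_{k-1}h(k),\label{eq-gen-x}\\
y(k)&=(1+\beta_{k-1})x(k)-\beta_{k-1}M(k)x(k-1),\label{eq-gen-y}
\end{align}
with the initialization and the $\beta_k$ above. Here $M(k)$ is doubly stochastic, hence preserves averages, and $h(k)$ has the same average as $\nabla F(y(k-1))$. For mD--NG, $M(k)=W(k)$ and $h(k)=\nabla F(y(k-1))$.

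\textbf{Change of variables}. For $k\ge0$, define $v(k)\in\R^{Nd}$ by
\begin{equation}
\label{eq-y}
(k+2)y(k)=k\,x(k)+2v(k).
\end{equation}
In particular, $v(0)=y(0)=x(0)$.

\begin{lemma}[Triangular form]
\label{lem-change}
For all $k\ge1$,
\begin{align}
(k+1)x(k)&=(k-1)M(k)x(k-1)+2v(k),\label{eq-x}\\
v(k)&=M(k)v(k-1)-\tfrac{k+1}{2}\,\alpha_{k-1}h(k).\label{eq-v}
\end{align}
\end{lemma}

\begin{IEEEproof}
Equation~\eqref{eq-gen-y} reads $(k+2)y(k)=(2k+1)x(k)-(k-1)M(k)x(k-1)$. Comparing with~\eqref{eq-y} gives~\eqref{eq-x}. Substituting~\eqref{eq-gen-x} in~\eqref{eq-x} gives
\[
2v(k)=M(k)\big[(k+1)y(k-1)-(k-1)x(k-1)\big]-(k+1)\alpha_{k-1}h(k),
\]
and the bracket equals $2v(k-1)$ by~\eqref{eq-y}.
\end{IEEEproof}

\textbf{Optimality gap}. Let $\phi:=(f-f^\star)/N$. This function is nonnegative and $G$-Lipschitz, and $\phi(x^\star)=0$.

\begin{lemma}
\label{lem-gap}
Let Assumptions~\ref{as-solv}--\ref{as-bdd} hold, and let the $\alpha_k$ be positive and nonincreasing, with $\alpha_0L\le1$. Then, for all $i$ and all $k\ge1$,
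\begin{equation}
\label{eq-gap}
\phi(x_i(k))\le\frac{1}{\alpha_{k-1}k^2}\left(2R^2+\frac{L}{2N}\sum_{t=1}^{k-1}\alpha_t(t+2)^2\|\wt y(t)\|^2\right)+G\|\wt x(k)\|.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $\phi_k=\phi(\ol x(k))$ and $r_k=\|\ol v(k)-x^\star\|^2$. Fix $k\ge1$, and abbreviate $a=\alpha_{k-1}$, $y=y(k-1)$, and $g=\frac1N\sum_j\nabla f_j(y_j)$. The affine function
\[
\ell(w):=\frac1N\sum_{j=1}^N\left[f_j(y_j)+\nabla f_j(y_j)^\top(w-y_j)\right]-\frac{f^\star}{N}
\]
has gradient $g$, and $\ell\le\phi$ by~\eqref{eq-smooth}. We average~\eqref{eq-gen-x}, \eqref{eq-x}, and~\eqref{eq-v} over the nodes, in this order.

First, $\ol x(k)=\ol y-ag$, so $\sum_j\|\ol x(k)-y_j\|^2=Na^2\|g\|^2+\|\wt y\|^2$. By~\eqref{eq-smooth} and $aL\le1$,
\begin{equation}
\label{eq-A}
\phi_k\le\ell(\ol x(k))+\frac a2\|g\|^2+\frac{L}{2N}\|\wt y\|^2.
\end{equation}
Second, since $\ell$ is affine, $\ell\le\phi$, and $\ell(x^\star)\le0$,
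\begin{equation}
\label{eq-B}
(k+1)\,\ell(\ol x(k))=(k-1)\,\ell(\ol x(k-1))+2\,\ell(\ol v(k))\le(k-1)\phi_{k-1}+2g^\top(\ol v(k)-x^\star).
\end{equation}
Third, $\ol v(k-1)=\ol v(k)+\frac{k+1}2ag$, and expanding the square gives
\begin{equation}
\label{eq-C}
2(r_{k-1}-r_k)=2a(k+1)\,g^\top(\ol v(k)-x^\star)+\tfrac12a^2(k+1)^2\|g\|^2.
\end{equation}
Multiply~\eqref{eq-A} by $a(k+1)^2$, and insert~\eqref{eq-B} and then~\eqref{eq-C}:
\begin{equation}
\label{eq-step}
\alpha_{k-1}(k+1)^2\phi_k+2r_k\le\alpha_{k-1}(k^2-1)\phi_{k-1}+2r_{k-1}+\frac{L}{2N}\alpha_{k-1}(k+1)^2\|\wt y(k-1)\|^2.
\end{equation}
The first term on the right is zero for $k=1$ and at most $\alpha_{k-2}k^2\phi_{k-1}$ for $k\ge2$, so~\eqref{eq-step} telescopes. As $r_0\le R^2$ and $\wt y(0)=0$, we find that $\alpha_{k-1}(k+1)^2\phi_k$ is at most the expression in parentheses in~\eqref{eq-gap}. Finally, $\phi(x_i(k))\le\phi_k+G\|\wt x(k)\|$.
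\end{IEEEproof}

Taking expectations in~\eqref{eq-gap}, with Jensen's inequality for the last term, we obtain
\begin{equation}
\label{eq-Egap}
\E[\phi(x_i(k))]\le\frac{1}{\alpha_{k-1}k^2}\left(2R^2+\frac L2\sum_{t=1}^{k-1}\alpha_t\big[(t+2)D(y(t))\big]^2\right)+\sqrt N\,G\,D(x(k)).
\end{equation}

\section{Proofs of Theorems~\ref{thm-dis-NG} and~\ref{thm-rate-NG}}
\label{sec-proof-NG}

\subsection{Proof of Theorem~\ref{thm-dis-NG}}
\label{sub-proof-dis}

If $s_0=0$ and $s_k\le\mub\,s_{k-1}+b$ with $b\ge0$, then $s_k\le b/(1-\mub)$ for all $k$, by induction. We apply the seminorm $D$ to~\eqref{eq-v}, \eqref{eq-x}, and~\eqref{eq-y}. Lemma~\ref{lem-mix} is available because $v(k-1)$ and $x(k-1)$ depend only on $W(1),\dots,W(k-1)$.

\textbf{Step 1. The sequence $v$}. We have $\frac{k+1}2\alpha_{k-1}\le c$ and $D(\nabla F(y(k-1)))\le G$. Thus~\eqref{eq-v} gives
\[
D(v(k))\le\mub\,D(v(k-1))+cG,\qquad\text{and so}\qquad D(v(k))\le\frac{cG}{1-\mub}.
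\]

\textbf{Step 2. The sequence $x$}. Let $s_k=(k+1)D(x(k))$. By~\eqref{eq-x} and Step~1,
\[
s_k\le\mub\,s_{k-1}+\frac{2cG}{1-\mub},\qquad\text{and so}\qquad s_k\le\frac{2cG}{(1-\mub)^2}.
\]

\textbf{Step 3. The sequence $y$}. By~\eqref{eq-y}, $(k+2)D(y(k))\le s_k+2D(v(k))\le4cG/(1-\mub)^2$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm-rate-NG}}

Insert Theorem~\ref{thm-dis-NG} in~\eqref{eq-Egap}, and use $\alpha_{k-1}k^2=ck$ and $\sum_{t=1}^{k-1}\alpha_t\le c\log k$. This gives~\eqref{eq-rate-NG}. \hfill$\blacksquare$

\section{Algorithm $\mathrm{m}$D--NC}
\label{sec-NC}

\subsection{Model and algorithm}

The second method of~\cite{JXMrandom} has a constant step size $\alpha>0$. Its $k$-th iteration contains
\[
\tau_k=\left\lceil\frac{3\log k+\log N}{\lambda}\right\rceil,\qquad\lambda:=-\log\mub,
\]
communication rounds. (If $\mub=0$, take $\tau_k=1$ and read $1/\lambda$ as $0$.) Round $s$ uses a weight matrix $W(k,s)$, and the whole family $\{W(k,s)\}$ satisfies Assumptions~\ref{as-net} and~\ref{as-conn}. With $\mathcal W(k):=W(k,\tau_k)\cdots W(k,1)$, the updates are
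\begin{equation}
\label{eq-NC}
\begin{aligned}
x(k)&=\mathcal W(k)\big[y(k-1)-\alpha\nabla F(y(k-1))\big],\\
y(k)&=(1+\beta_{k-1})x(k)-\beta_{k-1}\mathcal W(k)x(k-1).
\end{aligned}
\end{equation}
This is~\eqref{eq-gen-x}--\eqref{eq-gen-y} with $M(k)=\mathcal W(k)$, $h(k)=\mathcal W(k)\nabla F(y(k-1))$, and $\alpha_k=\alpha$.

\subsection{Convergence rate}

\begin{theorem}
\label{thm-dis-NC}
Under Assumptions~\ref{as-net}--\ref{as-bdd}, the iterates of mD--NC satisfy, for all $k\ge1$,
\[
D(x(k))\le\frac{\alpha G}{Nk^2},\qquad D(y(k))\le\frac{3\alpha G}{Nk(k+2)}.
\]
\end{theorem}

\begin{theorem}
\label{thm-rate-NC}
Let Assumptions~\ref{as-net}--\ref{as-bdd} hold and let $\alpha L\le1$. Then mD--NC satisfies, at every node $i$ and for all $k\ge1$,
\begin{equation}
\label{eq-rate-NC}
\frac{\E[f(x_i(k))-f^\star]}{N}\le\frac1{k^2}\left(\frac{2R^2}{\alpha}+\frac{8\alpha^2LG^2}{N^2}+\frac{\alpha G^2}{\sqrt N}\right).
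\end{equation}
The number $\mathcal K=\sum_{t=1}^k\tau_t$ of communication rounds satisfies
\begin{equation}
\label{eq-K}
\mathcal K\le\frac3\lambda(k+1)\log(N(k+1))+\left(1-\frac3\lambda\right)k.
\end{equation}
Consequently, the expected gap is $O(1/\mathcal K^{2-\xi})$ for every $\xi\in(0,2)$.
\end{theorem}

Theorem~\ref{thm-dis-NC} gives $\E\|\wt z(k)\|^2\le10\alpha^2G^2/(Nk^4)$, which implies Theorem~9 of~\cite{JXMrandom}. Inequality~\eqref{eq-rate-NC} implies the bound $k^{-2}(2R^2/\alpha+11\alpha^2LG^2+\alpha G^2)$ of Theorem~10 there, which is stated for $\alpha L\le1/2$.

\textbf{Remark}. Reference~\cite{JXMrandom} states~\eqref{eq-K} without its last term. That term is nonpositive when $\mub\ge e^{-3}$, but it cannot always be dropped. For $N=2$, $W(k,s)\equiv J+\mub(I-J)$ with $0<\mub<4^{-6}$, and $k=1$, we have $\mathcal K=1$, while the first term is less than $1$.

\section{Proofs of Theorems~\ref{thm-dis-NC} and~\ref{thm-rate-NC}}
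\label{sec-proof-NC}

\subsection{Proof of Theorem~\ref{thm-dis-NC}}

If $u$ is determined by the first $k-1$ iterations, then $\tau_k$ applications of Lemma~\ref{lem-mix} give $D(\mathcal W(k)u)\le\mub^{\,\tau_k}D(u)\le D(u)/(Nk^3)$.

We use induction on $k$. Both $D(x(k-1))$ and $D(y(k-1))$ are at most $(k-1)\alpha G$: they vanish for $k=1$, and for $k\ge2$ they are at most $\alpha G$ by the induction hypothesis. Hence~\eqref{eq-NC} gives
\begin{align*}
D(x(k))&\le\frac{(k-1)\alpha G+\alpha G}{Nk^3}=\frac{\alpha G}{Nk^2},\\
D(y(k))&\le(1+\beta_{k-1})\frac{\alpha G}{Nk^2}+\beta_{k-1}\frac{(k-1)\alpha G}{Nk^3}\le(1+2\beta_{k-1})\frac{\alpha G}{Nk^2}.
\end{align*}
Since $1+2\beta_{k-1}=3k/(k+2)$, the induction is complete. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm-rate-NC}}

Insert Theorem~\ref{thm-dis-NC} in~\eqref{eq-Egap}, and use $\frac92\sum_{t\ge1}t^{-2}=\frac{3\pi^2}{4}<8$. This gives~\eqref{eq-rate-NC}. For~\eqref{eq-K}, sum the inequalities $\tau_t\le1+\frac3\lambda\log(Nt)$, and use
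\[
\sum_{t=1}^k\log t\le\int_1^{k+1}\log s\,ds=(k+1)\log(k+1)-k.
\]
Thus $\mathcal K=O(k\log k)$, so $\mathcal K^{2-\xi}=O(k^2)$, and the last claim follows from~\eqref{eq-rate-NC}. \hfill$\blacksquare$

\section{Discussion and extensions}
\label{sec-disc}

We comment on three points about mD--NG: 1) why it is triangular; 2) its rate when $L$ is unknown; and 3) higher moments of the gap. The proofs above do not depend on this section.

\textbf{The role of the modification}. The method D--NG of~\cite{JXMfast} has $x(k-1)$ in place of $W(k)x(k-1)$ in~\eqref{eq-NG}. For that method, the computation in Lemma~\ref{lem-change} leaves the extra term $\frac{k-1}2(W(k)-I)x(k-1)$ in~\eqref{eq-v}, so the disagreement of $x$ feeds back into that of $v$. The modification introduced in~\cite{JXMrandom} cancels exactly this term.

\textbf{Relaxing knowledge of $L$}. Let $cL>1$. Theorem~\ref{thm-dis-NG} still applies, and the step size condition was used only in~\eqref{eq-A}. It now fails at the iterations $k<cL$. At each of them, the right side of~\eqref{eq-step} grows by at most
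\[
\tfrac L2\,a^3(k+1)^2\|g\|^2\le2c^3LG^2/k.
\]
Summing, we see that~\eqref{eq-rate-NG} holds with the additional term $2c^2LG^2(1+\log(cL))/k$. The corresponding constant in Section~VII of~\cite{JXMrandom} is exponential in $cL$.

\textbf{Convergence rates in all moments}. Fix $p\ge1$, and let $D_p(u):=N^{-1/2}(\E\|\wt u\|^{2p})^{1/(2p)}$. The disagreement of $W(k)u$ is $W(k)\wt u$, and $\|W(k)\|\le1$. So, for $u$ independent of $W(k)$,
\[
\E\big[\|W(k)\wt u\|^{2p}\,\big|\,u\big]\le\|\wt u\|^{2p-2}\,\E\big[\|W(k)\wt u\|^2\,\big|\,u\big]\le\mub^2\|\wt u\|^{2p},
\]
where the last step is~\eqref{eq-cond} in the Appendix. Hence $D_p(W(k)u)\le\mub^{1/p}D_p(u)$, and Subsection~\ref{sub-proof-dis} applies unchanged to $D_p$ and $\mub^{1/p}$. Taking $L^p$ norms in~\eqref{eq-gap} shows that $(\E[\phi(x_i(k))^p])^{1/p}$ is at most the right side of~\eqref{eq-rate-NG}, with $\mub^{1/p}$ in place of $\mub$. Therefore, under the hypotheses of Theorem~\ref{thm-rate-NG},
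\[
\E\left[(f(x_i(k))-f^\star)^p\right]=O\left((\log k/k)^p\right).
\]
Reference~\cite{JXMrandom} obtains the case $p=2$ when a single realization of the network is connected with positive probability. We do not need that condition, so pairwise gossip is covered.

\section{Conclusion}
\label{sec-concl}

We gave a self-contained proof of the $O(\log k/k)$ and $O(1/k^2)$ rates of mD--NG and mD--NC on random networks. It consists of a one-step mean square contraction, a change of variables made at every node, and a telescoping sum. It also yields smaller constants, a wider range of step sizes, and, for mD--NG, bounds on all moments of the optimality gap.

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem-mix}]
Write $W=W(k)$ and $S=\E[W^2]$. Since $WJ=JW=J$, the disagreement of $Wu$ is $W\wt u$. By the symmetry of $W$, independence, and $J\wt u=0$,
\begin{equation}
\label{eq-cond}
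\E\big[\|W\wt u\|^2\,\big|\,u\big]=\wt u^\top(S-J)\,\wt u\le\mub^2\|\wt u\|^2.
\end{equation}
Taking expectations gives $D(Wu)\le\mub\,D(u)$.

The matrix $S$ is symmetric, stochastic, and positive semidefinite, and $S_{ij}\ge\E[W_{ii}W_{ij}]>0$ on the edges of $\mathcal G$. As $\mathcal G$ is connected, $q^\top(I-S)q=\sum_{i<j}S_{ij}(q_i-q_j)^2>0$ for every nonzero $q\in\R^N$ orthogonal to $\mathbf 1$. Together with $(S-J)\mathbf 1=0$, this puts all eigenvalues of $S-J$ in $[0,1)$. Hence $\mub<1$.
\end{IEEEproof}

\end{document}
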